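\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Twist}{Twist}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}[1]{\bigskip\noindent\textbf{#1.}}

\title{A short proof of Nielsen realization for sphere twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Tshishiku proved that a nontrivial subgroup $G$ of the twist group of a closed oriented $3$-manifold $M$ lifts to the diffeomorphism group exactly when $G$ is cyclic and $M$ is a connected sum of lens spaces. We give a short proof that needs neither the equivariant sphere theorem nor the Smith conjecture. For the obstruction, we compactify the universal cover of $M$ to $S^3$ and read both conditions off a circle of fixed points. For the construction, we compose a product of twists with a half-turn that conjugates it to its inverse.
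\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented $3$-manifold, and let $\Mod(M)=\pi_0\Diff^+(M)$ be its mapping class group. A subgroup $G<\Mod(M)$ is \emph{realizable} if the projection $\Diff^+(M)\to\Mod(M)$ has a homomorphic section over $G$. Deciding which finite subgroups have this property is the Nielsen realization problem, whose analogue for surfaces was solved by Kerckhoff \cite{kerckhoff}.

Twists about embedded $2$-spheres generate a finite subgroup $\Twist(M)$ of $\Mod(M)$. Zimmermann \cite{zimmermann} considered its realization for connected sums of copies of $S^1\times S^2$. Chen and Tshishiku \cite{CT} corrected his answer and solved the problem for every $M$. We give a simpler proof of their theorem. Both $S^3$ and $S^1\times S^2$ count as lens spaces.

\begin{mainthm}[Chen--Tshishiku]
Let $M$ be a closed oriented $3$-manifold. For a nontrivial subgroup $G<\Twist(M)$, the following are equivalent.
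\begin{enumerate}
\item $G$ is realizable.
\item $G$ is cyclic and $M$ is diffeomorphic to a connected sum of lens spaces.
\end{enumerate}
\end{mainthm}

\p{Related work} The only earlier proof we know is the one in \cite{CT}, which is also the source given in the recent survey \cite[Thm.\ 12.4]{survey}. It cuts $M$ along an invariant family of spheres, provided by the equivariant sphere theorem of Meeks--Yau \cite{MY}. Laudenbach's results on homotopic spheres \cite{laudenbach} show that each sphere is preserved, and a case analysis in free products shows that $G$ acts trivially on the based fundamental group of each summand. Smith theory then identifies the summands, and the Smith conjecture is used to show that $G$ is cyclic. Both directions also draw on a computation of $\Twist(M)$.

The proof below never decomposes the action. Its inputs are the prime decomposition, the ordinary sphere theorem, Perelman's theorem on finite fundamental groups, and Smith's 1939 theorem on fixed sets. All four are used in \cite{CT} as well, although we apply the last one to a homeomorphism that need not be smooth.

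\begin{remark}[Sources of the ideas]
Lifting an action so that it commutes with the deck group goes back to Borel \cite{borel}. Recognizing a lens space from a free action on a fixed circle is the idea of \cite[Thm.\ 4.1]{CT}, and three fixed points in $S^3$ are used to force cyclicity in both \cite{zimmermann} and \cite{CT}. Lemma \ref{lem:finite} is an instance of a known argument about maps to aspherical manifolds \cite{DS,GLO}. The embedding in Proposition \ref{prop:compactify} is a topological version of the classical construction of Schottky groups, and extending by the identity over a limit set is familiar from Kleinian groups \cite{maskit}. What we add is the observation that this compactification can replace the equivariant decomposition, together with a shorter construction of the realizations.
\end{remark}

\p{About the proof of the Main Theorem} We say that a diffeomorphism \emph{acts trivially on $\pi_1(M)$} if its image in $\Out(\pi_1(M))$ is trivial. The obstruction comes from the following version of \cite[Thm.\ 1.5]{CT}.

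\begin{theorem}\label{thm:obstruction}
Suppose that $M$ is not prime, and that $G<\Diff^+(M)$ is a nontrivial finite abelian group acting trivially on $\pi_1(M)$. Then $M$ is a connected sum of lens spaces, and $G$ is cyclic unless $M\cong\R P^3\#\R P^3$.
\end{theorem}

A degree count shows that every irreducible summand of $M$ has the form $S^3/A$. The universal cover of $M$ then embeds $A$-equivariantly in $S^3$, and the action of $G$ extends by the identity on the complement. An element of prime order in $G$ fixes a circle. The group $A$ acts freely on this circle, and $G$ fixes it pointwise if $M\not\cong\R P^3\#\R P^3$. This makes both groups cyclic.

\p{Section outline} Section \ref{sec:twists} proves the facts we need about twists. In \S\ref{sec:extending} we pass from an action on $M$ to an action on $S^3$. The two implications of the Main Theorem are proved in \S\ref{sec:obstruction} and \S\ref{sec:construction}.

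\section{Sphere twists and sphere systems}\label{sec:twists}

The results of this section are known; see McCullough \cite{mccullough} and \cite[\S2]{CT}. We include proofs to keep the paper self-contained. Throughout, $R_\theta$ denotes the rotation of $\R^3$ through the angle $\theta$ about the $z$-axis.

\subsection{Twists and the fundamental group}

Let $S\subset M$ be an embedded sphere with tubular neighborhood $S^2\times[0,1]$. Let $\phi:[0,1]\to\SO(3)$ be a smooth loop, equal to the identity near $0$ and $1$, that represents the nontrivial element of $\pi_1(\SO(3))\cong\Z/2\Z$. Let $T_S$ be the diffeomorphism supported in the tube and given there by
\[T_S(v,t)=(\phi(t)v,t).\]
Its class $\tau_S\in\Mod(M)$ is the \emph{sphere twist} about $S$. It depends only on the isotopy class of $S$, and $\tau_S^2=1$.

\begin{lemma}\label{lem:pi1}
Every element of $\Twist(M)$ acts trivially on $\pi_1(M)$.
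\end{lemma}

\begin{proof}
Take $\phi$ to be a full turn about one axis. Then $T_S$ fixes pointwise the complement of the open tube and an arc across the tube. Their union carries $\pi_1(M)$, since $M$ is obtained from it by attaching a $3$-cell.
\end{proof}

\subsection{Generators for the twist group}

Let $\Sigma\subset M$ be a finite, possibly empty, union of disjoint embedded spheres. For each component $N^\circ$ of $M$ cut along $\Sigma$, let $N$ be the closed manifold obtained by capping its boundary spheres with balls. We call the manifolds $N$ the \emph{factors}. Then $M$ is the connected sum of the factors and some copies of $S^1\times S^2$. We call $\Sigma$ a \emph{sphere system} if every factor is irreducible, where $S^3$ is allowed. Sphere systems exist by the prime decomposition theorem \cite[Ch.\ 3]{hempel}.

A \emph{holed sphere} is the complement in $S^3$ of the interiors of finitely many disjoint closed balls, its \emph{holes}.

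\begin{lemma}\label{lem:relation}
If $S_1,\dots,S_n$ are the boundary components of a holed sphere $W\subset M$, then $\tau_{S_1}\cdots\tau_{S_n}=1$.
\end{lemma}

\begin{proof}
Identify $W$ with a subset of $\R^3\cup\{\infty\}$ whose holes are round balls centered on the $z$-axis. Choose a smooth function $u:W\to[0,2\pi]$ that vanishes near $\partial W$, is radial on a round collar of each $S_i$, and equals $2\pi$ outside these collars. Since $u$ is invariant under the rotations $R_\theta$, the maps $v\mapsto R_{su(v)}v$ for $0\le s\le1$ form an isotopy of $M$ supported in $W$. It runs from the identity to $T_{S_1}\cdots T_{S_n}$.
\end{proof}

\begin{proposition}\label{prop:generators}
The twists about the components of any sphere system $\Sigma$ generate $\Twist(M)$. In particular, $\Twist(M)\cong(\Z/2\Z)^d$, where $d$ is at most the number of components of $\Sigma$.
\end{proposition}

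\begin{proof}
Let $S$ be a sphere transverse to $\Sigma$. We show that $\tau_S$ is a product of the given twists by induction on the number of circles in $S\cap\Sigma$.

If there are none, then $S$ lies in a factor and bounds a ball there. Each cap is inside this ball or disjoint from it. Thus $S$ and parallel copies of some components of $\Sigma$ together bound a holed sphere in $M$, and Lemma \ref{lem:relation} applies.

Otherwise, an innermost circle bounds a disk $D\subset\Sigma$ with $D\cap S=\partial D$. A thin regular neighborhood of $S\cup D$ is a sphere with three holes. One boundary component is parallel to $S$. The other two, $S'$ and $S''$, meet $\Sigma$ in fewer circles than $S$ does, and $\tau_S=\tau_{S'}\tau_{S''}$ by Lemma \ref{lem:relation}.

The last assertion holds because twists about disjoint spheres commute.
\end{proof}

\section{Extending finite group actions to the 3-sphere}\label{sec:extending}

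In this section $M$ and $G$ are as in Theorem \ref{thm:obstruction}. Let $X$ be the universal cover of $M$, with deck group $\Gamma$. Fix a sphere system $\Sigma$ with as few components as possible. Then $\Sigma$ is nonempty, and no $N^\circ$ is a ball.

We use two standard facts about a closed, oriented, irreducible $3$-manifold $N$. If $\pi_1(N)$ is infinite, then $N$ is aspherical by the sphere theorem \cite[Ch.\ 4]{hempel}, and so $\pi_1(N)$ is torsion-free. If $\pi_1(N)$ is finite, then $N\cong S^3/A$ for a finite group $A<\SO(4)$ acting freely, by Perelman \cite{MT}.

\subsection{Lifting the action}

\begin{lemma}\label{lem:lift}
The action of $G$ lifts to an action on $X$ that commutes with $\Gamma$.
\end{lemma}

\begin{proof}
Since $M$ is not prime, $\Gamma$ is a free product of two nontrivial groups and has trivial center. Any lift of $g\in G$ acts on $\Gamma$ by conjugation, and by hypothesis this automorphism is inner. Hence exactly one lift of $g$ commutes with $\Gamma$. By uniqueness, these lifts form an action of $G$.
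\end{proof}

\begin{lemma}\label{lem:finite}
Every factor $N$ has finite fundamental group.
\end{lemma}

\begin{proof}
Suppose that $A=\pi_1(N)$ is infinite. Then $A$ is torsion-free and $N$ is a classifying space for $A$. Collapsing the other summands gives a map $c:M\to N$ of degree one. It classifies the principal $A$-bundle $Y\to M$, where $Y=X/\ker c_*$.

Let $H<G$ have prime order $p$. Near a fixed point $H$ acts by rotations about an axis. Therefore $M/H$ is a closed oriented topological $3$-manifold, and the quotient map $q:M\to M/H$ has degree $p$.

By Lemma \ref{lem:lift}, $H$ acts on $Y$ and commutes with $A$. If $ay=hy$ for some $a\in A$, $h\in H$ and $y\in Y$, then $a^py=h^py=y$, so $a^p=1$ and thus $a=1$. Hence the properly discontinuous action of $A$ on $Y/H$ is free. So $Y/H\to M/H$ is a principal $A$-bundle, and its pullback along $q$ is $Y$. If $f:M/H\to N$ classifies it, then $c\simeq f\circ q$. This gives $1=p\deg f$, which is absurd.
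\end{proof}

\subsection{Compactifying the universal cover}

The preimage of $\Sigma$ cuts $X$ into \emph{pieces}. Every sphere in $X$ separates, so the dual graph of this decomposition is a tree. By van Kampen's theorem $\pi_1(N^\circ)$ injects into $\pi_1(M)$, so a piece over $N^\circ$ is the universal cover of $N^\circ$. By Lemma \ref{lem:finite} we can write $N=S^3/A$. The piece is then a holed sphere whose holes are the lifts of the caps, and its stabilizer in $\Gamma$ is identified with $A$. Its number of holes is
\[b(N)=|A|\cdot|\pi_0(\partial N^\circ)|.\]
We have $b(N)\ge2$ because $N^\circ$ is not a ball.

\begin{proposition}\label{prop:compactify}
For each factor $N=S^3/A$ there is an $A$-equivariant homeomorphism of $X$ onto an open set $S^3\setminus E$ with the following properties.
\begin{enumerate}
\item The set $E$ is totally disconnected and has at least $b(N)$ points.
\item Every homeomorphism of $X$ that commutes with $\Gamma$ extends, by the identity on $E$, to a homeomorphism of $S^3$.
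\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_0\subset S^3$ be a piece over $N^\circ$, with stabilizer $A$ as above. Note that $A$ permutes its holes freely. Let $K_n\subset X$ be the union of the pieces within distance $n$ of $K_0$ in the dual tree. These compact sets exhaust $X$. We extend the inclusion of $K_0$ inductively to an $A$-equivariant topological embedding of $K_n$ in $S^3$, whose image for $n\ge1$ is a holed sphere with holes of diameter less than $1/n$.

Let $B$ be a hole of $K_{n-1}$, and let $P$ be the piece attached to $K_{n-1}$ along $\partial B$. Capping the other boundary spheres of $P$ gives a ball $\widehat P$. By coning, the identification $\partial\widehat P=\partial B$ extends to a homeomorphism $\widehat P\to B$. After composing with a radial homeomorphism of $B$ that fixes $\partial B$, we may assume that the images of the caps have diameter less than $1/n$. Embed $P$ in this way for one hole $B$ in each $A$-orbit, and use the isometries in $A$ to fill the other holes. This is consistent because $A$ permutes the holes of $K_{n-1}$ freely, and $A$ again permutes the new holes freely.

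In the limit we obtain an equivariant continuous injection $X\to S^3$, which is an open embedding by invariance of domain. Let $E$ be the complement of its image.

(1) A connected subset of $E$ lies in a single hole of each $K_n$, so it has at most one point. Every piece has at least two boundary spheres, so every hole of $K_{n-1}$ contains a hole of $K_n$ in its interior. By compactness, each of the $b(N)$ holes of $K_0$ meets $E$.

(2) Let $d$ be the distance on $X$ given by a Riemannian metric lifted from $M$. If $h$ commutes with $\Gamma$, then the function $d(x,hx)$ descends to $M$, so it is bounded by some $\delta$. Suppose that $x_j\in X$ converges in $S^3$ to $e\in E$, and fix $n\ge1$. The sequence leaves every compact subset of $X$, so $d(x_j,K_n)>\delta$ for large $j$. A shortest path from $x_j$ to $hx_j$ then misses $K_n$. Thus $x_j$ and $hx_j$ lie in the same hole of $K_n$, and they are within $1/n$ of each other in $S^3$. It follows that $hx_j\to e$. So the extension of $h$ is continuous, and the same holds for $h^{-1}$.
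\end{proof}

\section{Obstructing realizations}\label{sec:obstruction}

We now prove that (1) implies (2) in the Main Theorem. We first deduce this from Theorem \ref{thm:obstruction}.

\begin{proof}[Proof of the Main Theorem: obstruction]
Let $1\ne G<\Twist(M)$ be realizable. An irreducible manifold has an empty sphere system, so $M$ is reducible by Proposition \ref{prop:generators}. If $M$ is $S^1\times S^2$ or $\R P^3\#\R P^3$, then $M$ is a connected sum of lens spaces with a sphere system consisting of one sphere, and $G$ is cyclic by the same proposition. In all other cases $M$ is not prime. A realization of $G$ is finite and abelian by Proposition \ref{prop:generators}, and it acts trivially on $\pi_1(M)$ by Lemma \ref{lem:pi1}. Theorem \ref{thm:obstruction} gives the conclusion.
\end{proof}

To prove Theorem \ref{thm:obstruction} we use the following classical result \cite{smith}; see also \cite[\S4.1]{pardon} for an account of Smith theory for homeomorphisms of $3$-manifolds. It assumes no smoothness, and it makes no claim about how the circle is embedded.

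\begin{theorem}[Smith]\label{thm:smith}
The fixed set of an orientation-preserving homeomorphism of $S^3$ of prime order is either empty or homeomorphic to a circle.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Keep the notation of \S\ref{sec:extending}, and let $N=S^3/A$ be any factor. By Lemma \ref{lem:lift} and Proposition \ref{prop:compactify}, $G$ acts faithfully on $S^3=X\cup E$, fixing $E$ pointwise and commuting with $A$. The action preserves orientation, since it does so on the open set $X$. Choose $g\in G$ of prime order. Its fixed set $C\subset S^3$ contains $E\neq\emptyset$, so $C$ is a circle by Theorem \ref{thm:smith}. Both $A$ and $G$ commute with $g$, so both preserve $C$.

\p{Step 1: the factors are lens spaces} The finite group $A$ acts freely on the circle $C$, so it is cyclic. Thus $N$ is a lens space. Since $N$ was arbitrary, $M$ is a connected sum of lens spaces.

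\p{Step 2: the group is cyclic} If $b(N)=2$ for every factor, then each $N^\circ$ is either $S^2\times[0,1]$ or $\R P^3$ minus a ball. In that case $M$ is $S^1\times S^2$ or $\R P^3\#\R P^3$, and both are excluded. So we may choose $N$ with $b(N)\ge3$, and then $|E|\ge3$.

A finite-order homeomorphism of a circle with three fixed points is the identity. Hence $G$ fixes $C$ pointwise. Since $E$ is totally disconnected, there is a point $x\in C\cap X$. Near $x$ the action of $G$ is smooth, and $C$ is the rotation axis of $g$. So $G$ fixes a nonzero vector in $T_xX$. A finite group of diffeomorphisms of a connected manifold preserves a Riemannian metric, and therefore acts faithfully on the tangent space at a fixed point. Thus $G$ embeds in $\SO(2)$ and is cyclic.
\end{proof}

\begin{remark}[The exceptional manifold]
The exception in Theorem \ref{thm:obstruction} is necessary. The manifold $\R P^3\#\R P^3$ is obtained from $S^2\times[0,1]$ by identifying antipodal points on each boundary sphere. The connected group $\SO(3)$ acts faithfully on it, and so $(\Z/2\Z)^2$ acts faithfully on it and trivially on its fundamental group. The same exception should be made in Theorems 1.5 and 4.2 of the arXiv version of \cite{CT}. As we saw above, it does not affect the Main Theorem.
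\end{remark}

\section{Constructing realizations}\label{sec:construction}

It remains to prove that (2) implies (1). A nontrivial cyclic subgroup of $\Twist(M)$ has order two, so the following statement suffices.

\begin{theorem}\label{thm:construction}
If $M$ is a connected sum of lens spaces, then every $\tau\in\Twist(M)$ is represented by an involution.
\end{theorem}

\begin{proof}
Write $M=\#_k(S^1\times S^2)\#L_1\#\cdots\#L_\ell$, where each $L_i$ is the quotient of $S^3\subset\C^2$ by a cyclic group of diagonal matrices, and put $L_0=S^3$. We first recall a standard circle action on $M$; compare \cite{raymond} and \cite[Rmk.\ 6.2]{CT}.

The action $(w_1,w_2)\mapsto(w_1,e^{i\theta}w_2)$ descends to each of $L_0,\dots,L_\ell$. Every point of the circle $w_2=0$ is the center of a chart in which this action is $R_\theta$. The chart can be given either orientation, because reflection in the $xy$-plane commutes with $R_\theta$. Remove small disjoint round balls about such points, and join the resulting boundary spheres in pairs by tubes $S^2\times[0,1]$, compatibly with the orientations. Use $k$ tubes from $L_0$ to itself and one tube from $L_0$ to each other $L_i$. The result is $M$, with a smooth circle action $\rho_\theta$ given on every tube by $\rho_\theta(v,t)=(R_\theta v,t)$. The half-turn $r=\rho_\pi$ is an involution isotopic to the identity.

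The middle spheres of the tubes form a sphere system. By Proposition \ref{prop:generators}, $\tau$ is represented by a product $T$ of twists $(v,t)\mapsto(\phi(t)v,t)$ supported in some of the tubes. Choose $\phi$ to be a full turn about the $x$-axis. Since $R_\pi$ reverses this axis, $R_\pi\phi(t)R_\pi=\phi(t)^{-1}$. Hence $rTr=T^{-1}$, and so
\[(rT)^2=\mathrm{id}\qquad\text{and}\qquad[rT]=[T]=\tau.\qedhere\]
\end{proof}

\begin{remark}
These are essentially the involutions of \cite[\S5]{CT}, which for $S^1\times S^2$ appear in work of Tollefson \cite{tollefson}. Writing them as $rT$ makes their isotopy classes visible, so there is no need to match isotopies on the separate summands.
\end{remark}

\begin{thebibliography}{99}

\bibitem{survey}
P.~Bader, R.~Boyd, G.~Carfora, G.~Corrigan, D.~Galvin, C.~Nagy, J.~Nicholson, W.~Niu, I.~Nonino, M.~Pencovitch, and M.~Powell, \emph{A survey on mapping class groups of 3-manifolds}, arXiv:2609.00233.

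\bibitem{borel}
A.~Borel, \emph{On periodic maps of certain $K(\pi,1)$}, in: Collected Papers, Vol.~III, Springer, 1983, 57--60.

\bibitem{CT}
L.~Chen and B.~Tshishiku, \emph{Nielsen realization for sphere twists on 3-manifolds}, arXiv:2204.04820.

\bibitem{DS}
H.~Donnelly and R.~Schultz, \emph{Compact group actions and maps into aspherical manifolds}, Topology \textbf{21} (1982), 443--455.

\bibitem{GLO}
D.~H. Gottlieb, K.~B. Lee, and M.~\"Ozaydin, \emph{Compact group actions and maps into $K(\pi,1)$-spaces}, Trans. Amer. Math. Soc. \textbf{287} (1985), 419--429.

\bibitem{hempel}
J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{kerckhoff}
S.~P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem{laudenbach}
F.~Laudenbach, \emph{Sur les 2-sph\`eres d'une vari\'et\'e de dimension 3}, Ann. of Math. \textbf{97} (1973), 57--81.

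\bibitem{maskit}
B.~Maskit, \emph{Self-maps on Kleinian groups}, Amer. J. Math. \textbf{93} (1971), 840--856.

\bibitem{mccullough}
D.~McCullough, \emph{Topological and algebraic automorphisms of 3-manifolds}, in: Groups of Self-Equivalences and Related Topics, Lecture Notes in Math. 1425, Springer, 1990, 102--113.

\bibitem{MY}
W.~H. Meeks III and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. \textbf{112} (1980), 441--484.

\bibitem{MT}
J.~Morgan and G.~Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{pardon}
J.~Pardon, \emph{Smoothing finite group actions on three-manifolds}, Duke Math. J. \textbf{170} (2021), 1043--1084.

\bibitem{raymond}
F.~Raymond, \emph{Classification of the actions of the circle on 3-manifolds}, Trans. Amer. Math. Soc. \textbf{131} (1968), 51--78.

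\bibitem{smith}
P.~A. Smith, \emph{Transformations of finite period. II}, Ann. of Math. \textbf{40} (1939), 690--711.

\bibitem{tollefson}
J.~L. Tollefson, \emph{Involutions on $S^1\times S^2$ and other 3-manifolds}, Trans. Amer. Math. Soc. \textbf{183} (1973), 139--152.

\bibitem{zimmermann}
B.~P. Zimmermann, \emph{A note on the Nielsen realization problem for connected sums of $S^2\times S^1$}, Rend. Istit. Mat. Univ. Trieste \textbf{53} (2021), Art. No.~15.

\end{thebibliography}

\end{document}
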